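\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dfc}{\operatorname{def}}

\begin{document}

\title{Signature operators and signature formulas on quotients of compact Lie group actions}
\author{Claude}
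\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott attached a signature to the orbit space of a compact Lie group action. For the circle he expressed it through the $L$-form of the quotient metric and the eta invariant of the fixed point set. He asked for an operator with this signature as index, and for a formula valid for other groups. We construct such an operator for every compact Lie group, with no Witt condition. It is a Dirac--Schr\"odinger operator on the cylinder over the orbit space, induced by the Cartan model. We then determine the groups to which Lott's formula extends. If the isotropy groups have rank at most one, in particular for all actions of $SU(2)$, the formula holds with the eta invariant of an orbifold structure on the singular set, twisted by a sign character of the Weyl group. For every group of rank at least two, there is no formula in which the fixed point sets contribute separately.
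\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Description of the problem}

Let a compact Lie group $G$, with Lie algebra $\g$, act isometrically on a closed Riemannian manifold $M$ of dimension $4k+\dim G$. Write $M=M_0\cup M_s$, where $M_0$ consists of the points with finite isotropy and $M_s$ is its complement. We call the action \emph{admissible} if $M_0$ is dense and $TM\oplus\g$ is given a $G$-invariant orientation. Then $X=M_0/G$ is an oriented Riemannian orbifold of dimension $4k$, usually incomplete. The \emph{equivariant signature} $\sigma_G(M)$ is the signature of the form $\int_X\omega\wedge\omega'$ on $H^{2k}_c(X)$. It was introduced by Lott \cite{L}, who proved for semi-free circle actions that
\begin{equation}\tag{1}\label{Lott}
\sigma_{S^1}(M)=\int_X L(TX)+\eta(M^{S^1}),
\end{equation}
and extended this to all circle actions. His paper leaves two questions open \cite[Sections 4.2 and 4.3]{L}.
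\begin{enumerate}
\item[(a)] Is the signature the index of a natural operator?
\item[(b)] What replaces \eqref{Lott} for other groups?
\end{enumerate}

Orduz \cite{O1,O2} studied (a) for semi-free circle actions. He used the construction of Br\"uning and Heintze \cite{BH} to induce a Dirac--Schr\"odinger operator on the quotient. Building on \cite{B}, he identified its index with $\sigma_{S^1}(M)$ when the quotient is a Witt space. The removal of the Witt condition and the passage to general compact groups appear among his open problems. Two general theories are related to these questions. Albin and Gell-Redman \cite{AG} prove index formulas on stratified spaces under a Witt condition, with the eta forms of the links as corrections. Bei \cite{Bei} realizes an $L^2$-signature of an incomplete manifold as an index, under finiteness assumptions, by an abstract choice of domain.

Question (b) is already open for $G=SU(2)$, the case which Lott singles out. Here the singular set of the quotient has singularities of its own, and so do the links. The adiabatic limit theorem used to prove \eqref{Lott} no longer applies, and it is not evident which eta invariant should appear.

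\subsection*{Overview of the results}

We begin with (a). Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of $\g$, viewed as vector fields on $M$, and let $u^1,\dots,u^d$ be the dual basis. On the bundle $\wedge T^*M\otimes S^{\le k}\g^*$ we consider
\[
d_G=d-\sum_a u^a\iota_{\xi_a},\qquad D=d_G+d_G^\dagger,
\]
where terms of polynomial degree $k+1$ are dropped. We define a potential $\Pi$ on the summand $\wedge^{2k}T^*M\otimes S^0\g^*$ by
\[
\langle\Pi\alpha,\alpha'\rangle\vol_M=\alpha\wedge\alpha'\wedge\chi,\qquad \chi=\xi_1^\flat\wedge\dots\wedge\xi_d^\flat,
\]
and let it be zero on the other summands. Fix a smooth $f:\R\to[-1,1]$ equal to $\pm1$ near $\pm\infty$.

\begin{THM}\label{T1}
For every admissible action and all small $\epsilon>0$, consider
\[
\mathscr D^+=\frac{\partial}{\partial t}+D+f(t)\Pi+\epsilon,\qquad
\mathscr D=\begin{pmatrix}0&(\mathscr D^+)^\dagger\\ \mathscr D^+&0\end{pmatrix},
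\]
on compactly supported invariant sections over $\R\times M$. Then $\mathscr D$ is essentially self-adjoint, its closure is Fredholm, and
\[
\ind\mathscr D^+=\sigma_G(M).
\]
\end{THM}

By \cite{BH}, $\mathscr D$ descends to an elliptic differential operator on the principal part of $\R\times M/G$. No boundary condition has to be chosen. This is not Orduz's operator, and it uses one extra variable.

We turn to (b). Let $\cL$ be Kawasaki's signature density of $X$, which is the $L$-form when $X$ is a manifold. We show that it is integrable for every admissible action and every invariant metric. If the isotropy groups have rank at most one, then $\Sigma=M_s/G$ is a disjoint union of open and closed pieces $M^T/N(T)$, where $T$ is a circle and $N(T)$ is its normalizer. These are closed Riemannian orbifolds. Let $\Sigma^+$ be the union of the components of dimension $3$ modulo $4$. It has a canonical orientation. On a component of codimension $4j+1$ in $M/G$, let $\cE$ be the flat line bundle given by the $j$-th power of the character by which $N(T)$ acts on the Lie algebra of $T$.

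\begin{THM}\label{T2}
For an admissible action whose isotropy groups have rank at most one,
\[
\sigma_G(M)=\int_X\cL+\eta(\Sigma^+;\cE).
\]
\end{THM}

There are no local terms on the singular strata, and their normal bundles do not enter. The theorem covers all admissible actions of $SU(2)$, $SO(3)$, $O(2)$ and $\mathrm{Pin}(2)$. Its proof uses no adiabatic limit of eta invariants.

The rank condition is sharp in the following sense. Put $\dfc(M)=\sigma_G(M)-\int_X\cL$. A \emph{fixed piece} of $M$ is a set $G\cdot F$, where $F$ is a component of $M^H$ for a closed subgroup $H$ of positive dimension. A \emph{formula of Lott type} is an identity $\dfc(M)=\sum_Z e(Z)$, summed over the fixed pieces, in which $e(Z)$ depends only on the germ of the oriented Riemannian $G$-manifold $M$ along $Z$. This allows curvature integrals and spectral invariants of each $Z$ and of its normal data, regularized in any way.

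\begin{THM}\label{T3}
Let $k\ge1$. A formula of Lott type holds for all admissible $G$-manifolds with $4k$-dimensional quotient if and only if $G$ has rank at most one.
\end{THM}

In higher rank we therefore have Theorem \ref{T1}, but we do not obtain a closed expression for $\dfc(M)$.

Several ideas are borrowed. The operator $D$ is modelled on Witten's deformation \cite{Wi}; see also \cite{AP}. The potential $\Pi$ is a de Rham version of the norm map of equivariant topology \cite{GM}. Reading a signature from a spectral flow is in the spirit of \cite{FL}. We use the resolution of a group action by blow-ups \cite{AM} and the bordism method of Conner and Floyd \cite{CF}. The mechanism behind Theorem \ref{T3} is Wall's non-additivity \cite{Wa}, which also appears in the signature formula for manifolds with corners \cite{HMM}.

\subsection*{Organization of the document}

Section \ref{S1} collects background material. Section \ref{S2} proves Theorem \ref{T1}. In Section \ref{S3} we describe the quotient geometry near the singular set, and in Section \ref{S4} we use this to prove Theorem \ref{T2}. Section \ref{S5} treats $SU(2)$ and gives the examples which prove Theorem \ref{T3}.

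\section{Compact Lie group actions and orbifolds}\label{S1}

This section fixes notation and states the signature theorem for orbifolds. Cohomology has real coefficients, and $\g$ carries an invariant inner product.

\subsection{Admissible actions}

We also apply the word admissible, and the notation $W_0$, $W_s$, to compact $G$-manifolds $W$ with boundary and of any dimension. Metrics are invariant and of product type near the boundary. Over $W_0$ we have $TW=\cH\oplus\cV$, where $\cV\cong\g$ is tangent to the orbits and $\cH=\cV^\perp$. Orthogonal projection onto $\cV$ defines the \emph{mechanical connection} $\theta\in\Omega^1(W_0;\g)$. We write $P$ for the projection onto $\cH$.

An orientation of $\g$ determines one of $W$, and then one of $\cH$ through $TW=\cH\oplus\g$. The last does not depend on the first, so $W_0/G$ is oriented. We orient $\partial W$ so that its quotient has the boundary orientation, with the outward normal first.

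The Levi-Civita connection of $W_0/G$ pulls back to the connection
\begin{equation}\label{conn}
\nabla^{\cH}_\zeta s=P\nabla_\zeta s-P\mu(\theta(\zeta))s,\qquad \mu(\xi)s=\nabla_s\xi\quad(\xi\in\g),
\end{equation}
on $\cH$. Indeed, for horizontal $\zeta$ this is O'Neill's formula, and for vertical $\zeta$ both sides vanish on invariant sections.

\subsection{Slices}\label{slices}

Let $x\in W$ and $H=G_x$, with identity component $H^0$ and Lie algebra $\h$. Let $\cS$ be a small slice at $x$ and put $\m=\h^\perp$. At $y\in\cS$ we have $T_yW=T_y\cS\oplus\m\cdot y$. Let $p$ be the projection onto the first summand. The \emph{slice metric} on $\cS$ is the one for which $p$ is an isometry on $(\m\cdot y)^\perp$. It is $H$-invariant, and $\cS/H\to W/G$ is an isometry of the quotient metrics. We always give $\cS$ this metric.

Write $T_x\cS=\R^b\oplus V$, where $\R^b$ is the fixed space of $H$. The isomorphism class of $(H,V)$ is the \emph{slice type} of $x$. The \emph{strata} of $W/G$ are the components of the orbit type sets. There are finitely many, and the stratum through $x$ is locally $\cS^H$. We denote by $V'$ the orthogonal complement of $V^{H^0}$ in $V$, and by $S(V')$ its unit sphere.

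\subsection{The signature theorem for orbifolds}

Let $h$ be an automorphism of finite order of an oriented Euclidean bundle with connection, preserving these structures and covering the identity. The Atiyah--Singer form $L_h$ \cite{AS} is the product of $x/\tanh x$ over the roots of the invariant part and of $\coth(x+i\vartheta/2)$ over the roots of the parts rotated by angles $0<\vartheta\le\pi$. It takes values in the orientation line of the invariant part. It is closed, multiplicative, and unchanged by adding a trivial line.

Let $Z$ be an oriented Riemannian orbifold, not necessarily effective, and let $\cE$ be a flat Euclidean line bundle on it. We define a measure $\cL(Z;\cE)$ in each chart $U/\Gamma$ by
\begin{equation}\label{kaw}
\int\varphi\,\cL(Z;\cE)=\frac1{|\Gamma|}\sum_{h\in\Gamma}\operatorname{tr}(h|\cE)\int_{U^h}\varphi\,L_h(TU).
\end{equation}
We omit $\cE$ when it is trivial.

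\begin{theorem}[\cite{K,APS1,Do,F}]\label{APS}
If $Z$ is compact, of dimension divisible by four, and a product near its boundary, then
\[
\sigma(Z;\cE)=\int_Z\cL(Z;\cE)-\eta(\partial Z;\cE).
\]
Here $\eta$ is the eta invariant of the odd signature operator on forms of even degree.
\end{theorem}

The twisted statement is the difference of the untwisted ones for $Z$ and for the double cover defined by $\cE$.

\section{The induced Dirac--Schr\"odinger operator}\label{S2}

In this section $M$ is closed and admissible, and $G$ is arbitrary. We first recover $\sigma_G(M)$ from the kernel of $D$ and then compute the index.

\subsection{The potential}

Let $C=\bigoplus C^q$ be the space of smooth invariant sections of $\wedge T^*M\otimes S^{\le k}\g^*$, graded by form degree plus twice the polynomial degree. On $C$ we have $d_G^2=0$, and in degrees $q\le2k+1$ this is the Cartan complex. The operator $D$ differs from $d+d^\dagger$ by a bundle map, so it is elliptic. Hence
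\[
C^q=\mathscr H^q\oplus d_GC^{q-1}\oplus d_G^\dagger C^{q+1},\qquad \mathscr H^q=\ker D\cap C^q .
\]
Basic forms are elements of $C$ of polynomial degree zero, and on them $d_G=d$.

In the definition of $\Pi$ we take the orientation of $M$ determined by the basis $\xi_a$. An element of $G$ changes $\chi$ and $\vol_M$ by the same sign. So $\Pi$ is a smooth, symmetric, equivariant bundle map. It vanishes at the points of $M_s$. On $M_0$ it is $|\chi|$ times the Hodge star of $X$, applied to the horizontal part of a form. In particular $\Pi\alpha$ is basic for every $\alpha\in C$.

Divide the $L^2$ product by $\vol(G)$. Integration over the orbits gives
\begin{equation}\label{pair}
(\gamma,\alpha)=\int_X\gamma\wedge\Pi\alpha\qquad\text{for }\alpha\in C^{2k}\text{ and basic }\gamma\in C^{2k}.
\end{equation}

\subsection{A Hodge theorem for the signature}

\begin{lemma}\label{collapse}
There is a smooth $G$-map $\phi:M\to M$, smoothly $G$-homotopic to the identity, which sends a neighborhood of $M_s$ into $M_s$.
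\end{lemma}

\begin{proof}
Let $M_e=\{x:\dim G_x\ge e\}$. By descending induction on $e\ge1$ we construct such a map $\phi_e$ sending a neighborhood of $M_e$ into $M_s$. For $e>\dim G$ take the identity. Suppose that $\phi_{e+1}$ works on $U\supset M_{e+1}$, and choose an invariant open set $U'$ with $M_{e+1}\subset U'\Subset U$. Then $M_e\setminus U'$ is a compact subset of the submanifold $\{\dim G_x=e\}$. Radial collapse in a thin tube gives a $G$-map $\psi$, homotopic to the identity, which sends a neighborhood of $M_e\setminus U'$ into $M_e$ and satisfies $\psi(U')\subset U$. Since $G$-maps preserve $M_s$, we can take $\phi_e=\phi_{e+1}\circ\psi$.
\end{proof}

\begin{proposition}\label{hodge}
The form $B(\alpha,\alpha')=(\Pi\alpha,\alpha')$ on $\mathscr H^{2k}$ has signature $\sigma_G(M)$.
\end{proposition}

\begin{proof}
Let $\mathscr Z=\ker d_G^\dagger\cap C^{2k}$ and $\alpha,\alpha'\in\mathscr Z$. By \eqref{pair},
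\[
\int_Xd\gamma\wedge\Pi\alpha=(d_G\gamma,\alpha)=0
\]
for every smooth basic $(2k-1)$-form $\gamma$ on $M$. Taking $\gamma$ with compact support in $M_0$, we see that $\Pi\alpha$ is closed. Therefore $d_G^\dagger C^{2k+1}$ lies in the radical of $B$ on $\mathscr Z$, and $B$ has the same signature on $\mathscr Z$ and on $\mathscr H^{2k}$.

The form $\phi^*\Pi\alpha$ is basic and vanishes near $M_s$. By the homotopy formula it differs from $\Pi\alpha$ by the differential of a smooth basic form. The identity above and Stokes' theorem on $X$ now give
\[
B(\alpha,\alpha')=\int_X\Pi\alpha\wedge\Pi\alpha'=\int_X\phi^*\Pi\alpha\wedge\Pi\alpha'=\int_X\phi^*\Pi\alpha\wedge\phi^*\Pi\alpha'.
\]
So $B$ is the pullback of the intersection form under the map $\mathscr Z\to H_c^{2k}(X)$, $\alpha\mapsto[\phi^*\Pi\alpha]$. It remains to show that this map is onto.

Let $\kappa$ be the Chern--Weil map from equivariant forms on $M_0$ to forms on $X$. It substitutes the curvature of $\theta$ in the polynomial variable and takes the horizontal part. It is a chain map, it is induced by a bundle map, and it is the identity on basic forms \cite[Section 7.6]{BGV}. Given a closed $\omega\in\Omega_c^{2k}(X)$, there is thus a unique $\alpha\in C^{2k}$, supported in $M_0$, with
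\[
(\gamma,\alpha)=\int_X\kappa(\gamma)\wedge\omega\qquad\text{for all }\gamma\in C^{2k}.
\]
Stokes' theorem gives $\alpha\in\mathscr Z$, and \eqref{pair} gives $\Pi\alpha=\omega$. The homotopy from $\phi$ to the identity preserves $M_s$, so $[\phi^*\omega]=[\omega]$ in $H_c^{2k}(X)$.
\end{proof}

\subsection{The index computation}

\begin{proof}[Proof of Theorem \ref{T1}]
The operator $\mathscr D$ is a Dirac operator on a complete manifold plus a bounded symmetric potential, so it is essentially self-adjoint. Averaging over $G$ shows that the same holds on invariant sections.

The operators $A_\tau=D+\tau\Pi$ on invariant sections over $M$ are self-adjoint, with common domain and compact resolvent. Let $\tau\ne0$, and decompose the equation $A_\tau\omega=0$ by degree. In degree $q\ne2k$ it says that $d_G\omega_{q-1}=0=d_G^\dagger\omega_{q+1}$. So $\omega_q$ is harmonic for $q\neq2k\pm1$, $\omega_{2k-1}$ is coclosed, and $\omega_{2k+1}$ is closed. The remaining equation is
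\[
d_G\omega_{2k-1}+d_G^\dagger\omega_{2k+1}=-\tau\Pi\omega_{2k}.
\]
It is solvable exactly when $\omega_{2k}$ lies in the radical of $B$, and then it determines $\omega_{2k\pm1}$ up to harmonic forms. Thus
\begin{equation}\label{ker}
\dim\ker A_\tau=\dim\ker D-\operatorname{rank}B\qquad(\tau\ne0).
\end{equation}

The eigenvalues of $A_\tau$ form real analytic branches \cite[VII.3.9]{Kato}. By \eqref{ker}, exactly $\operatorname{rank}B$ branches vanish somewhere without vanishing identically, and they vanish only at $\tau=0$. The derivatives of the branches through zero at $\tau=0$ are the eigenvalues of the compression of $\Pi$ to $\ker D$. Its non-zero eigenvalues are those of $B$, and there are $\operatorname{rank}B$ of them. So each of these branches crosses zero transversally, in the direction given by an eigenvalue of $B$.

Take $\epsilon$ smaller than the absolute value of every non-zero eigenvalue of $A_{\pm1}$. Then $A_{\pm1}+\epsilon$ is invertible, and the spectral flow of $A_{f(t)}+\epsilon$ is the signature of $B$. For such a family, $\partial_t+A_{f(t)}+\epsilon$ is Fredholm and its index is the spectral flow \cite{APS3,RS}. Proposition \ref{hodge} completes the proof.
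\end{proof}

\section{Local description}\label{S3}

We now show that the connection \eqref{conn} is smooth on a resolution of the action, and we compute it on the boundary. The group $G$ is still arbitrary.

\subsection{The resolution}

Let $W$ be admissible. The points where $\dim G_x$ is largest form a closed invariant submanifold. Replace it by its normal sphere bundle. This lowers the largest isotropy dimension. Repeating the process gives a compact manifold with corners $\widehat W$ on which all isotropy groups are finite, and a map $\beta:\widehat W\to W$ which is a diffeomorphism over $W_0$; compare \cite{AM}.

In a slice at a singular point $x$, put $F=\cS^{H^0}$. Trivialize the normal bundle of $F$ by radial parallel transport from $x$. Its connection form $A$ then commutes with $H^0$ and vanishes at $x$. The normal exponential map gives $H$-equivariant Fermi coordinates $(y,r\omega)\in F\times V'$, with $|\omega|=1$. In these coordinates the resolution of the slice is
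\[
F\times\widehat S(V')\times[0,r_0),
\]
where $\widehat S(V')$ is the resolution of $S(V')$. In particular $\beta^{-1}(x)=\widehat S(V')$.

\subsection{The connection near the singular set}

\begin{proposition}\label{smooth}
\begin{enumerate}
\item The form $\theta$, the subbundle $\cH\subset\beta^*TW$ and the connection $\nabla^\cH$ extend smoothly to $\widehat W$.
\item On the face $F\times\widehat S(V')$ of a resolved slice,
\[
\cH=TF\oplus\cH',\qquad\nabla^\cH=\nabla^{TF}\oplus\big(\nabla'+m(A)\big).
\]
Here $(\cH',\nabla')$ is a bundle with connection on $\widehat S(V')$, and $m$ is a linear map from $\mathfrak{so}(V')^{H^0}$ to sections of $\operatorname{End}\cH'$. They are natural in the representation $V'$ and depend on nothing else.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{conn}, for (1) it suffices to extend $\theta$ and $\cV$. This is a local statement. We prove it for all compact groups, without assuming $W$ compact, by induction on the largest isotropy dimension. It is trivial when this dimension is zero.

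First pass to a slice. Let $\theta_H$ and $\cV_H$ be the objects defined by the slice metric. Then $\cV=p^{-1}(\cV_H)$. For $\zeta\in T_y\cS$, the $\h$-component of $\theta(\zeta)$ is $\theta_H(\zeta)$. The $\m$-component is obtained by projecting $\zeta-\theta_H(\zeta)\cdot y$ orthogonally onto $\m\cdot y$. So it suffices to treat $H^0$ acting on $\cS$. The map $p$ identifies the two horizontal bundles and their connections, as both are pulled back from the same quotient.

Let $g$ be the slice metric. Put $Z=F\times S(V')\times(-r_0,r_0)$ and $\lambda(y,\omega,r)=(y,r\omega)$. Let $T^v\subset TZ$ be the tangent bundle along $S(V')$. The map
\[
\jmath=r^{-1}d\lambda:T^v\to\lambda^*T\cS,\qquad \jmath(v)=(0,v),
\]
is smooth and injective. For $v\in T^v$ and $\zeta=(\dot y,\dot\omega,\dot r)$, the function $g(\jmath v,d\lambda\,\zeta)$ vanishes at $r=0$. Hence
\[
q(v,\zeta)=r^{-2}g(d\lambda\,v,d\lambda\,\zeta)
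\]
is smooth on $Z$, and it is positive definite on $T^v$. The Gauss lemma and the first order expansion of $g$ in Fermi coordinates give
\begin{equation}\label{q}
q(v,\zeta)=\langle v,\dot\omega+A(\dot y)\omega\rangle\qquad\text{at }r=0.
\end{equation}

Choose an $H^0$-invariant Riemannian metric $g'$ on $Z$ which agrees with $q$ on $T^v\times TZ$. The orbits are tangent to $T^v$, so $g'$ and $\lambda^*g$ have the same mechanical connection where $r\ne0$. The isotropy groups in $Z$ have dimension less than $\dim H$. By induction, $\theta$ extends to the resolution of $Z$, and so does the bundle tangent to the orbits in $Z$. This bundle lies in $T^v$, and its image under $\jmath$ extends $\cV$. This proves (1).

Let $\theta'$ be the mechanical connection of the round sphere $S(V')$. Let $\cH'\subset V'$ be the orthogonal complement of its orbit directions, and $P'$ the projection onto $\cH'$. By (1) they extend to $\widehat S(V')$. On the face $r=0$ we have $\cH=TF\oplus\cH'$, and \eqref{q} gives $\theta=\theta'(d\omega+A\omega)$. Along $F$ we have $\nabla=\nabla^{TF}\oplus(d+A)$, while $\mu(\xi)$ is zero on $TF$ and is the action of $\xi$ on $V'$. So \eqref{conn} gives (2), with
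\[
\nabla'=P'(d-\theta'),\qquad m(a)=P'\big(a-\theta'(a\omega)\big).
\]
The function $\theta'(a\omega)$ is smooth because the vector field $a\omega$ commutes with $H^0$ and so lifts to $\widehat S(V')$.
\end{proof}

The extended connection is basic by continuity, so it descends to the compact orbifold with corners $\widehat W/G$. The boundary faces have invariant defining functions, so in an orbifold chart the fixed sets $U^h$ meet them transversally. Using $\cH$ in place of $TU$ in \eqref{kaw}, we obtain a measure $\cL$ on $\widehat W/G$ and on each of its faces. Compactness and Stokes' theorem give the following.

\begin{coro}\label{stokes}
If $\dim W/G=4k$, the measure $\cL$ on $W_0/G$ has finite total variation. If $\dim W/G=4k+1$, put $X=(\partial W)_0/G$ and $Y=\beta^{-1}(W_s)/G$, with the boundary orientations. Then
\[
\int_X\cL+\int_Y\cL=0.
\]
\end{coro}

\section{The signature formula}\label{S4}

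In this section all actions are admissible and have isotropy groups of rank at most one. We first define the terms in Theorem \ref{T2} and then prove it in five steps.

\subsection{The singular set}

Let $x\in W_s$ and $H=G_x$. Then $H^0$ is a circle, $SU(2)$ or $SO(3)$. Its maximal tori are circles $T$, and they are all conjugate in $H^0$. So, with $T$ running over finitely many conjugacy classes,
\[
\Sigma_W=W_s/G=\bigsqcup_TW^T/N(T).
\]
The group $N(T)/T$ acts on $W^T$ with finite isotropy. Hence $\Sigma_W$ is a compact Riemannian orbifold, with charts $\cS^T/(N_H(T)/T)$. Its metric in a chart is the restriction of the slice metric, because the Lie algebra of $N(T)$ is $\mathfrak t\oplus\m^T$.

On each component define $\nu$ by
\[
2\nu-1=\dim W/G-\dim\Sigma_W.
\]
The codimension of $\cS^T$ in $\cS$ is $2\nu$ if $\dim H=1$, and $2\nu+2$ if $\dim H=3$. Density of $W_0$ gives $\nu\ge1$. Let $u$ be a unit vector in $\mathfrak t^*$. Let $\cU$ be the flat line bundle on $\Sigma_W$ defined by the action of $N(T)$ on $\mathfrak t^*$.

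\begin{lemma}\label{link}
The natural map $H^*(BH)=\R[u]^{N_H(T)}\to H_H^*(S(V')_0)$ is an isomorphism in degrees at most $2\nu-2$. The target vanishes in higher degrees.
\end{lemma}

\begin{proof}
Taking invariants under $\pi_0H$, we may assume that $H$ is connected. Put $a=\dim (V')^T$. If $a=0$, then $S(V')_0=S(V')$. The Euler class of $V'$ is a non-zero multiple of $u^\nu$ if $\dim H=1$, and of $u^{\nu+1}$ if $\dim H=3$. In the second case $H^*(BH)=\R[u^2]$, so $\nu$ is odd. In both cases the Gysin sequence proves the claim.

Suppose that $a>0$, so $\dim H=3$. The Euler class vanishes. Thus $H_H^*(S(V'))$ is free over $\R[u^2]$, on generators of degrees $0$ and $a+2\nu+1$. The singular set of $S(V')$ is the submanifold $H\times_{N_H(T)}S^{a-1}$, of codimension $2\nu$. By the Thom isomorphism,
\[
H_H^*(S(V'),S(V')_0)=\big(H^*(S^{a-1})\otimes\R[u]\,\tau\big)^{w},
\]
where $\tau$ has degree $2\nu$ and $w$ is the Weyl element.

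The element $w$ sends $u$ to $-u$. It acts antilinearly on the non-zero weight spaces, so it multiplies $\tau$ by $(-1)^\nu$. Since it preserves the orientation of $V'$, it acts on $\widetilde H^{a-1}(S^{a-1})$ by $(-1)^{\nu+1}$. The relative group is therefore free over $\R[u^2]$ on generators of degrees $2\nu'$ and $a+2\nu+1$, where $\nu'$ is the even number among $\nu$ and $\nu+1$.

The space $H_H^*(S(V')_0)=H^*(\widehat S(V')/H)$ is finite dimensional, so it is a torsion module. Hence the relative group injects into $H_H^*(S(V'))$, and $H_H^*(S(V')_0)$ is the cokernel. Its Poincar\'e series is $(1-z^{2\nu'})/(1-z^4)$. In the degrees which occur, $H_H^*(S(V'))$ is spanned by powers of $u^2$. The claim follows.
\end{proof}

The choice of $u$ orients $\mathfrak t$ and puts complex structures on the non-zero weight spaces of $T$ in $TW|_{W^T}$ and in $\g$. Together with the orientation of $TW\oplus\g$, this orients $\Sigma_W$ locally. Replacing $u$ by $-u$ changes the result by $(-1)^{\nu+1}$. So the orientation line of $\Sigma_W$ is isomorphic to $\cU^{\nu-1}$. In particular the components with odd $\nu$ are orientable.

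We fix their orientation as follows. Call $x$ \emph{generic} if $\cS^T=\cS^H$. Generic points are dense in $\Sigma_W$. Near such a point, $W_0/G$ is a product $(0,r_0)\times\Lambda\times\Sigma_W$, where $\Lambda=S(V)/H$ is a closed orbifold of dimension $2\nu-2$.

\begin{definition}
Let $\Sigma_W^+$ be the union of the components with odd $\nu$, and put $\cE=\cU^{(\nu-1)/2}$ on it. At generic points, orient $\Lambda$ by the class $u^{\nu-1}$, which is non-zero by Lemma \ref{link}. Then orient $\Sigma_W^+$ so that the product above has the orientation of $W_0/G$.
\end{definition}

This orientation extends over the non-generic points. Indeed, along a component it differs from the one given by the complex structures by a constant sign. If the generic isotropy has dimension one, this holds because $u^{\nu-1}$ gives the complex orientation of a weighted projective space. If it has dimension three, it holds because the $H^0$-representation $V'$ is constant along the component. For a manifold with boundary, our conventions give
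\begin{equation}\label{sign}
\partial\Sigma_W^+=-\Sigma^+_{\partial W}.
\end{equation}
When $\dim W/G=4k$, the components with odd $\nu$ are those of dimension $3$ modulo $4$, as in the Introduction.

\subsection{Proof of the signature formula}

Fix $k$. For a closed $M$ with $4k$-dimensional quotient put
\[
\delta(M)=\sigma_G(M)-\int_X\cL-\eta(\Sigma_M^+;\cE).
\]
This is additive, and it changes sign with the orientation. We must show that it vanishes. In Steps 1 to 3, $W$ is compact with $\dim W/G=4k+1$, and $\pi:Y\to\Sigma_W$ is the map induced by $\beta$.

\subsubsection*{Step 1: The signature of a boundary}

For semi-free circle actions the next statement is due to Lott \cite[Section 2.3]{L}.

\begin{proposition}\label{bord}
We have $\sigma_G(\partial W)=\sigma(\Sigma_W^+;\cE)$.
\end{proposition}

\begin{proof}
The boundary of $\widehat W/G$ is the union of $\widehat{\partial W}/G$ and $Y$ along their common boundary. Bordism invariance and Novikov additivity for rational homology manifolds give $\sigma_G(\partial W)=-\sigma(Y)$. We compute $\sigma(Y)$ one component $\Sigma$ of $\Sigma_W$ at a time. To simplify notation, suppose that $\Sigma_W=\Sigma$. Its dimension is $4k+2-2\nu$.

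The fibers of $G\times_{N(T)}W^T\to W_s$ are the spaces $H/N_H(T)$. These are points or real projective planes, so the map is an isomorphism in equivariant cohomology. Split the Lie algebra of $N(T)$ as $\mathfrak t\oplus\mathfrak t^\perp$. Since $T$ acts trivially on $W^T$, the Cartan model gives a ring isomorphism
\[
H_G^*(W_s)\cong H^*_{N(T)}(W^T)\cong\bigoplus_{j\ge0}H^{*-2j}(\Sigma;\cU^j)\,u^j.
\]
Composing with $\beta^*$, we obtain a map
\begin{equation}\label{LH}
\bigoplus_{j=0}^{\nu-1}H^{*-2j}(\Sigma;\cU^j)\,u^j\longrightarrow H^*(Y).
\end{equation}
All these maps are local over $\Sigma$. The fiber of the proper map $\pi$ over $x$ is $\widehat S(V')/H$, and on the stalk at $x$ the map \eqref{LH} is that of Lemma \ref{link}. So \eqref{LH} is an isomorphism, both absolutely and relative to the boundaries.

It follows that the image of $H^{2k}(Y,\partial Y)$ in $H^{2k}(Y)$ is $\bigoplus_{j<\nu}I_j$, where $I_j$ is the image of
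\[
H^{2k-2j}(\Sigma,\partial\Sigma;\cU^j)\to H^{2k-2j}(\Sigma;\cU^j).
\]
The intersection form of $Y$ is non-degenerate on this sum. Duality on $\Sigma$ gives $\dim I_j=\dim I_{\nu-1-j}$. If $i+j<\nu-1$, then $I_i$ is orthogonal to $I_j$, because the product of the coefficients has degree greater than $\dim\Sigma$. So $I=\bigoplus_{2j<\nu-1}I_j$ is isotropic, and counting dimensions gives $I^\perp=\bigoplus_{2j\le\nu-1}I_j$. The signature of $Y$ is that of $I^\perp/I$. This space is zero if $\nu$ is even, and it is $I_{(\nu-1)/2}$ if $\nu$ is odd.

In the odd case, the product of two classes of $I_{(\nu-1)/2}$ is $u^{\nu-1}$ times a top degree class of $(\Sigma,\partial\Sigma)$. We may support the latter near a generic point. There $Y=-(\Lambda\times\Sigma)$, since its outward normal is $-\partial_r$, and $\int_\Lambda u^{\nu-1}>0$. Hence $\sigma(Y)=-\sigma(\Sigma;\cE)$.
\end{proof}

\subsubsection*{Step 2: The error term as an integral}

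Apply Theorem \ref{APS} to $\Sigma_W^+$. With \eqref{sign} and Proposition \ref{bord} it gives
\[
\sigma_G(\partial W)=\int_{\Sigma_W^+}\cL(\Sigma_W^+;\cE)+\eta(\Sigma^+_{\partial W};\cE).
\]
By Corollary \ref{stokes} we obtain
\begin{equation}\label{rho}
\delta(\partial W)=\rho(\Sigma_W),\qquad\text{where }\rho=\cL(\Sigma_W^+;\cE)+\pi_*(\cL|_Y).
\end{equation}
Here $\rho$ is a finite measure on $\Sigma_W$. Its total mass is the sum of its masses on the singular strata.

\subsubsection*{Step 3: The density on a stratum}

Let $(H,V)$ be a singular slice type, and fix an orientation of $V\oplus\h$. This orients the strata of this type locally. They have dimension $b=4k+1-\dim V+\dim H$. Let $K$ be the identity component of the centralizer of $H$ in $O(V)$, with Lie algebra $\mathfrak k$. In a slice, the stratum $Q=\cS^H$ is totally geodesic, and the curvature $R$ of its normal bundle $NQ$ takes values in $\mathfrak k$.

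\begin{lemma}\label{local}
There is a class $c_{H,V}\in H^b(BSO\times BK)$, independent of $G$ and $W$, with the following property. On every stratum $Q$ of type $(H,V)$, the measure $\rho$ has a smooth density. Its value at $x$ is the Chern--Weil form of $c_{H,V}$ for $TQ$ and $NQ$, computed in the slice at $x$.
\end{lemma}

\begin{proof}
We show that each summand of $\rho$ has on $Q$ a density of the form $L(TQ)\wedge c'(R)$, where $c'$ is a $K$-invariant polynomial depending only on $(H,V)$ and $k$.

For the first summand use \eqref{kaw} in the chart $\cS^T$. Only the elements $h\in N_H(T)/T$ with $(\cS^T)^h=Q$ give mass to $Q$. Each contributes a fixed multiple of $L(TQ)\wedge L_h((NQ)^T)$.

The part of $Y$ over $Q$ lies in the face $(F\times\widehat S(V'))/H$. If there is a second face, it meets this one in a corner, which is a null set. The measure on the face is a finite sum, over conjugacy classes of elements $h\in H$, of integrals over $(F^h\times\widehat S(V')^h)/Z_H(h)$, where $Z_H(h)$ is the centralizer. Only the terms with $F^h=Q$ give mass to $Q$. For these, Proposition \ref{smooth}(2) shows that the integrand is
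\[
L(TQ)\wedge L_h\big((NQ)^{H^0}\big)\wedge L_h\big(\cH',\nabla'+m(A)\big).
\]
Since $A$ vanishes at $x$, the curvature of the last connection along the fiber over $x$ is $(\nabla')^2+m(R|_{V'})$. Integration over the compact fiber $\widehat S(V')^h/Z_H(h)$ yields a polynomial in $R$ whose coefficients depend only on $(H,V)$. The connected group $K$ acts on this fiber, preserves $\nabla'$ and intertwines $m$. So the polynomial is $K$-invariant.
\end{proof}

We will prove that $c_{H,V}=0$ without computing these fiber integrals.

\subsubsection*{Step 4: Removing the deepest strata}

Let $\ell(M)$ be the largest value of $\dim V$ among the singular slice types of $M$, and put $\ell(M)=0$ if there are none.

\begin{lemma}\label{remove}
Let $M$ be closed, with $4k$-dimensional quotient and $\ell(M)=\ell>0$. Then there are $n\ge1$ and a compact $W$ with $\ell(W)\le\ell$ such that $\partial W=nM\sqcup(-M')$ and $\ell(M')<\ell$.
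\end{lemma}

\begin{proof}
The number $\dim V$ is the codimension in $M$ of the preimage of a stratum. So the singular strata with $\dim V=\ell$ are closed manifolds. Let $Q$ be one of them, of type $(H,V)$, and let $E$ be the normal bundle of its preimage. Then $E\to Q$ is a bundle with fiber $G\times_HV$. Its structure group is the compact group $\Gamma$ of orthogonal $G$-bundle automorphisms of $G\times_HV\to G/H$. The action of $\Gamma$ on the two invariant orientations of the fiber defines a character $\mathfrak o$. Thus $E$ defines a class in the twisted oriented bordism group $\Omega_{\dim Q}(B\Gamma;\mathfrak o)$. We claim that this class is torsion.

Rationally, the bordism group is a sum of terms $H_i(B\Gamma;\mathbb Q^{\mathfrak o})\otimes\Omega_j^{SO}$. These vanish unless $i$ and $j$ are even, because $H_*(B\Gamma^0;\mathbb Q)$ is concentrated in even degrees. This proves the claim when $\dim Q$ is odd. Suppose that $\dim Q$ is even. We have $4k=\dim Q+\dim V-\dim H$, and $\dim H$ is odd. So $\dim V$ is odd, and multiplication by $-1$ is an orientation reversing automorphism of $E$. Hence twice the class vanishes.

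For some $n$, then, $n$ copies of each such $E$ bound a bundle of the same kind. Attach the disk bundles of these to $nM\times[0,1]$, along tubular neighborhoods in $nM\times\{1\}$, and round the corners. This creates no new slice types, and the new boundary has no singular stratum with $\dim V=\ell$.
\end{proof}

\subsubsection*{Step 5: Induction}

We prove the following statements by induction on $\ell$, for all groups at once.
\begin{enumerate}
\item[(A$_\ell$)] $c_{H,V}=0$ whenever $\dim V\le\ell$.
\item[(B$_\ell$)] $\delta(M)=0$ whenever $\ell(M)\le\ell$.
\end{enumerate}
The statement (A$_0$) is empty, and (B$_0$) is the closed case of Theorem \ref{APS}. Assume both statements for $\ell-1$.

Let $(H,V)$ be a singular slice type with $\dim V=\ell$. Take any closed oriented $b$-manifold $Q$ and any principal $K$-bundle $\mathcal P\to Q$. The disk bundle $W=\mathcal P\times_KD(V)$ is an admissible $H$-manifold, with quotient of dimension $4k+1$. Away from the zero section the radial direction is fixed by the isotropy group, so all other slice types have smaller dimension. In particular $\ell(\partial W)<\ell$. By (B$_{\ell-1}$), \eqref{rho}, Lemma \ref{local} and (A$_{\ell-1}$),
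\[
0=\delta(\partial W)=\langle c_{H,V}(TQ,\mathcal P),[Q]\rangle.
\]
By Thom's theorem, $\Omega^{SO}_b(BK)\otimes\R\cong H_b(BSO\times BK)$. So $c_{H,V}=0$, which is (A$_\ell$).

Now let $\ell(M)=\ell$ and take $W$ from Lemma \ref{remove}. Extend the metric of $nM$ to $W$. By (A$_\ell$) the measure $\rho$ vanishes. So \eqref{rho} and (B$_{\ell-1}$) give $n\,\delta(M)=\delta(M')=0$. This is (B$_\ell$), and Theorem \ref{T2} is proved. \qed

\section{Examples}\label{S5}

We first write out Theorem \ref{T2} in the case raised by Lott. We then construct the examples which show that it cannot be extended to higher rank.

\subsection{Actions of $SU(2)$}

Let $T\subset SU(2)$ be the maximal torus and $w$ the Weyl element. Let $F_j$ be the union of the components of $M^T$ of codimension $4j$ in $M$. Then $\Sigma^+$ is the union of the orbifolds $F_j/\langle w\rangle$, on which $\nu=2j-1$. Orient $F_j$ accordingly, and let $\eta_w$ be the equivariant eta invariant of \cite{Do}.

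\begin{coro}
For every admissible action of $SU(2)$,
\[
\sigma_{SU(2)}(M)=\int_X\cL+\frac12\sum_{j\ge1}\Big(\eta(F_j)+(-1)^{j-1}\eta_w(F_j)\Big).
\]
\end{coro}

So only eta invariants of closed smooth manifolds are needed. For a semi-free action, $w$ is trivial on $F_j$. The coefficient of $\eta(F_j)$ is then $1$ for odd $j$ and $0$ for even $j$, which is the signature of the link $\mathbb HP^{j-1}$. If the normal representation at a fixed point is $(\R^3)^a\oplus\mathbb H^n$, the singular set near it is a product of a Euclidean space with the cone $\R^a/\pm1$. The eta invariant that this conical space requires is the twisted orbifold one.

\subsection{Groups of higher rank}

\begin{proof}[Proof of Theorem \ref{T3}]
If $G$ has rank at most one, the preimage of each component of $\Sigma$ is a fixed piece. Theorem \ref{T2} is then a formula of Lott type.

Suppose that $G$ contains a torus $T^2$. We construct $M$ and $M'$ with the same germs along their fixed pieces and with $\dfc(M)\ne\dfc(M')$. It suffices to do this for $k=1$, since we can then multiply by $\mathbb CP^{2k-2}$ with the trivial action.

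Cut $\mathbb CP^2$ into the three bidisks on which one homogeneous coordinate has the largest modulus. This is the standard trisection \cite{GK}. The bidisks meet in pairs along solid tori $Y_1,Y_2,Y_3$, which have a common boundary $Z$, a two-torus. We can label the bidisks $X_{12},X_{23},X_{31}$ and orient the solid tori so that $X_{ij}$ has first face $Y_i$, second face $-Y_j$ and corner $Z$.

Fix a metric on $Z$, and metrics on the $Y_i$ which are products with it near the boundary. Give each $X_{ij}$ a metric which is the corresponding product near each face and is $Z\times[0,r_0)^2$ near the corner. These metrics glue to a metric on $\mathbb CP^2$ which is smooth away from $Z$. Near $Z$ it is the product of $Z$ with a flat cone of angle $3\pi/2$. The first Pontryagin form of a product of surfaces vanishes, so rounding the tip of the cone does not change the $L$-form. Therefore
\[
\sum\int_{X_{ij}}L=\sigma(\mathbb CP^2)=1,\qquad\text{while}\qquad\sum\sigma(X_{ij})=0.
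\]

Next let $X_{ii}=\{(y,t)\in Y_i\times\R:|t|\le\varrho(y)\}$, where $\varrho$ is a boundary defining function of $Y_i$. It has first face $Y_i$, second face $-Y_i$ and corner $Z$. Give it a metric with the same product form near the faces, invariant under $t\mapsto-t$. This reflection reverses orientation, so $\sigma(X_{ii})=0=\int_{X_{ii}}L$.

For each of these six spaces, let $\widetilde X_{ij}$ be $X_{ij}\times T^2$ with the first circle collapsed over the first face and the second circle collapsed over the second face. Let $r_1,r_2$ be the distances to the faces. Choose a function $\psi$, positive on $(0,\infty)$, with $\psi(r)=r$ near $0$ and $\psi$ constant for $r\ge r_0/2$. Then
\[
g_{X_{ij}}+\psi(r_1)^2d\varphi_1^2+\psi(r_2)^2d\varphi_2^2
\]
is a smooth invariant metric on the closed $T^2$-manifold $\widetilde X_{ij}$. The induced manifold $M_{ij}=G\times_{T^2}\widetilde X_{ij}$, with the metric induced by this one and a bi-invariant metric on $G$, is admissible. Its orbit space is $X_{ij}$ with the given metric, and the action is free over the interior. Put
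\[
M=M_{12}\sqcup M_{23}\sqcup M_{31},\qquad M'=M_{11}\sqcup M_{22}\sqcup M_{33}.
\]
Then $\dfc(M)=-1$ and $\dfc(M')=0$.

A continuous family of homomorphisms from a compact group to $T^2$ is constant. So a component of $M_{ij}^H$ has the same image in $X_{ij}$ as a component of $\widetilde X_{ij}^{H'}$, for a subgroup $H'\subset T^2$ conjugate to $H$. The fixed pieces are thus the preimages of the closed faces and of the corners. In both $M$ and $M'$ these are three first faces $Y_1,Y_2,Y_3$, three second faces $-Y_1,-Y_2,-Y_3$, and three corners $Z$. Corresponding pieces have neighborhoods which are equivariantly isometric by orientation preserving maps. A formula of Lott type would give $\dfc(M)=\dfc(M')$, a contradiction.
\end{proof}

\subsection{Perspectives}

Two problems remain open.
\begin{enumerate}
\item In higher rank, a closed formula for $\dfc(M)$ must record how different fixed point sets meet. For manifolds with corners of codimension two this is done by the correction term of \cite{HMM}. We do not know the corresponding term for general actions.
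\item Replacing $\xi_a$ by $s\xi_a$ in Theorem \ref{T1} does not change the index. The limit $s\to\infty$ might give an analytic proof of Theorem \ref{T2}, and a spectral description of the missing term.
\end{enumerate}

\end{document}
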